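\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\title{The Equilibrium of a Spatial Queue:\\ Hidden Breaks and Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Aldous's model of a long queue, a customer who moves up stops at a random distance, with law $\mu$, behind the person ahead, but stays put if the gap is too small to be worth closing. Aldous asked whether the equilibrium sequence of spacings is absolutely continuous with respect to the i.i.d.\ law $\mu^\infty$, and expected that it is not. We prove that it is, and we find the exact limit of the phenomenon: if $\mu$ has density $f$, the two laws are equivalent when a weighted integral of $\log(1/f)$ is finite and mutually singular otherwise. In the equivalent case we identify the total variation distance from equilibrium, uniformly over initial configurations and over the number of customers observed, finite or infinite. It is asymptotically the probability that one random walk crosses the initial configuration. We also answer Aldous's question about the mixing time. With or without a density, the first $k$ customers exhibit cutoff at an explicit multiple of $k$, with window $k^{1/2}$ and Gaussian profile.
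\end{abstract}

\section{Introduction}

Take a photograph of a very long line of people and measure the gaps between them. Most gaps were chosen: somebody walked forward and stopped at a distance that felt comfortable. A few were not. A wave of motion dies out when the space that opens in front of some person is too small to be worth closing, and that space stays in the line as a gap that nobody chose. Can the photograph reveal that gaps of the second kind are present? And how long must the line run before a photograph stops showing how it was first arranged?

We answer both questions for the \emph{spatial queue} of Aldous \cite{aldous}. Let $\mu$ be a probability measure on $[c_-,c^+]$, where $0<c_-<c^+$, with mean $1$ and variance $\sigma^2$. We assume throughout that $c_-$ and $c^+$ belong to the support of $\mu$. Informally:
\begin{quote}
at each time step the first customer leaves and the second moves to the origin. Each of the others, in turn, looks at the gap ahead. If it exceeds $c^+$ they walk forward until it equals a fresh sample from $\mu$. Otherwise they stay where they are.
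\end{quote}
Formally, a configuration is a sequence $\bx=(x_i,i\ge0)$ with $x_0=0$ and all \emph{spacings} $x_i-x_{i-1}$ in $[c_-,c^+]$. The Markov chain $\bX(t)$ has $X_0(t)=0$ and, for $i\ge1$,
\begin{equation}\label{model}
X_i(t)=\begin{cases}X_{i-1}(t)+\xi(t,t+i)&\mbox{if } X_{i+1}(t-1)-X_{i-1}(t)>c^+\\ X_{i+1}(t-1)&\mbox{otherwise,}\end{cases}
\end{equation}
where the $\xi(t,s)$ are i.i.d.($\mu$).\footnote{This is the model as described in words in \cite{aldous}. In the arXiv version the displayed formula for the wave length has an index shifted by one, which would allow spacings larger than $c^+$.}
We identify a configuration with its sequence of spacings, so that its law can be compared with the product measure $\mu^\infty$.

Aldous proved that waves involving more than $k$ customers occur at a time-averaged rate of order $k^{-1/2}$, and outlined a scaling limit in terms of coalescing Brownian motion. He conjectured convergence to a unique equilibrium, and asked two questions about it \cite[section 5.2]{aldous}.
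\begin{enumerate}
\item If $\mu$ has a density bounded below on $[c_-,c^+]$, is the equilibrium absolutely continuous with respect to $\mu^\infty$? This is his Open Problem. He reports that heuristics based on Kakutani's theorem point to a negative answer.
\item From the worst start, do the first $k$ customers need a time of order $k$ to approach equilibrium, or longer?
\end{enumerate}

\subsection{Statement of results}

We first need the equilibrium to exist. Write $\|\cdot\|$ for total variation distance and $\LL$ for law. Given a law $\pi$ on configurations, let $\pi_k$ be the law of its first $k$ spacings, with $\pi_\infty=\pi$, and put
\[
d_k(\bx,t)=\|\LL\big(X_i(t)-X_{i-1}(t),\ 1\le i\le k\big)-\pi_k\| ,\qquad \bX(0)=\bx,\quad 1\le k\le\infty .
\]

\begin{Proposition}\label{P:exist}
There is a unique stationary distribution $\pi$, and $\sup_\bx d_k(\bx,t)\to0$ as $t\to\infty$ for each finite $k$.
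\end{Proposition}

This is a by-product of a coupling that we need anyway. Our main result describes $\pi$. Let $\xi,\xi'$ be independent with law $\mu$. If $\mu$ has a density $f$, define
\[
w(y)=\Pr(\xi-\xi'>c^+-y),\qquad I(\mu)=\int_{c_-}^{c^+}w(y)\,\log^+\frac1{f(y)}\,dy\ \in[0,\infty].
\]

\begin{Theorem}\label{T:dich}
Suppose $\mu$ has a density. If $I(\mu)<\infty$ then $\pi$ and $\mu^\infty$ are mutually absolutely continuous. If $I(\mu)=\infty$ they are mutually singular.
\end{Theorem}

A density bounded below has $I(\mu)<\infty$, so the answer to the first question is yes.

The next result describes the approach to $\pi$ from every starting point. Let $S_j$ be the sum of $j$ i.i.d.($\mu$) random variables.

\begin{Theorem}\label{T:relax}
Suppose $\mu$ has a density and $I(\mu)<\infty$. As $t\to\infty$,
\[
\sup_{\bx}\ \sup_{1\le k\le\infty}\Big|\,d_k(\bx,t)-\Pr\big(S_j\ge x_{t+j}\mbox{ for some }1\le j\le k\big)\Big|\to0 .
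\]
\end{Theorem}

\begin{Corollary}\label{C:whole}
Suppose $\mu$ has a density. The entire infinite queue converges in total variation, that is $d_\infty(\bx,t)\to0$, if and only if $I(\mu)<\infty$ and $\sup_j(S_j-x_j)<\infty$ a.s. Otherwise $d_\infty(\bx,t)=1$ for all $t$.
\end{Corollary}

The answer to the second question does not require a density. Let $\Phi$ be the standard Normal distribution function.

\begin{Theorem}\label{T:cutoff}
For each real $a$, if $t=\lfloor c_-^{-1}((1-c_-)k+a\sigma k^{1/2})\rfloor$ then
\[
\sup_\bx d_k(\bx,t)\to1-\Phi(a)\quad\mbox{as }k\to\infty .
\]
\end{Theorem}

\subsection{What do the theorems tell us?}

When $I(\mu)<\infty$, the equilibrium spacings have exactly the same almost sure properties as an i.i.d.\ sequence. The photograph contains infinitely many gaps that nobody chose, yet no test can establish this with certainty.

The criterion has an entropy interpretation. Far from the head of the queue, an unchosen gap has approximately a law $\nu$ whose density is comparable to $w$ (section \ref{sec:facts}). So $I(\mu)<\infty$ says that $\nu$ has finite relative entropy with respect to $\mu$. For example, let $f$ be of order $\exp(-|y-y_0|^{-\alpha})$ near one point $y_0$ and bounded below elsewhere. If $y_0\in(c_-,c^+]$, equivalence holds exactly when $\alpha<1$. If $y_0=c_-$ it holds for every $\alpha$, because $w(y)\le\mu[c_-,y]$.

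To illustrate Theorem \ref{T:relax}, start from equal spacings, $x_j=\lambda j$. There are three regimes.
\begin{itemize}
\item If $\lambda<1$, there is cutoff at time $(1/\lambda-1)k$.
\item If $\lambda=1$, mixing takes time of order $k^{1/2}$ and there is no cutoff: $d_k(\bx,\lfloor a\sigma k^{1/2}\rfloor)\to2(1-\Phi(a))$ for $a>0$.
\item If $\lambda>1$, the whole infinite queue mixes in time of order $1$.
\end{itemize}
By the law of the iterated logarithm, the borderline in Corollary \ref{C:whole} lies at $x_j\approx j+\sigma(2j\log\log j)^{1/2}$.

\subsection{Outline of proofs}

Each wave lays down a random walk, indexed by customers, until it runs into the trace of an older wave. The configuration at a given time is therefore a concatenation of pieces of independent walks. We call the junctions \emph{breaks}. In section \ref{sec:walks} we show that surviving waves are sparse, simply because their walks cannot cross. It follows that the mean number of breaks between ranks $n$ and $2n$ is bounded, whatever the initial state. Sparseness also creates wide gaps between waves. A wide gap shields the younger waves from everything older, and this drives the coupling in section \ref{sec:coupling}.

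Section \ref{sec:size} shows that the spacing at a break has approximately the law $\nu$. The central step is in section \ref{sec:hide}. The place where a wave stops depends strongly on the walk we observe, but it also depends on an older walk which we do not observe, and this leaves the place very uncertain. A martingale identity (Lemma \ref{L:hide}) converts that uncertainty into a total variation bound, and we then remove the breaks one at a time. A break near rank $n$ can be detected only if it falls where $f$ is smaller than a negative power of $n$. Summing the chance of this over dyadic $n$ produces $I(\mu)$. Sections \ref{sec:dich} and \ref{sec:relax} complete the proofs.

\subsection{Remarks on related work}

The picture of waves as coalescing walks is from \cite{aldous}. So are the comparison of a configuration with an i.i.d.\ sequence altered at block boundaries, and the observation that the densest start needs time at least of order $k$. The estimate there for the number of boundaries among the first $k$ customers is $O(k^{1/2})$ in time-averaged mean. We know of no later work on the two questions above. The thinning argument in Lemma \ref{L:few} is of a kind familiar for coalescing walks \cite{arratia,BG}.

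Kakutani's theorem \cite{kakutani} concerns independent alterations of an i.i.d.\ sequence. Harris and Keane \cite{HK} and Levin, Pemantle and Peres \cite{LPP} study coin tosses altered at the times of a hidden renewal process. In particular, \cite{LPP} proves equivalence when the renewal probabilities are $O(1/n)$, which is the order relevant here. Our use of a second moment follows their lead. In their setting the hidden times are independent of the unaltered sequence, whereas in ours both the times and the substituted values depend on it.

Cutoff caused by a front with Gaussian fluctuations was proved for the East process in \cite{GLM}. Among other traffic models, Ferrari and Rolla \cite{FR} obtain coalescing Brownian limits for a slow-to-start rule. Banerjee, Budhiraja and Imon \cite{BBI} bound the mixing time of a follow-the-leader system of $n$ particles between orders $n$ and $n\log^2n$, in a case where the equilibrium is exactly a product measure.

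\section{Waves as random walks}\label{sec:walks}

Put $\Delta=c^+-c_-$. Constants $c,C$ are positive, depend only on $\mu$, and may change from line to line. An event depending on $n$ holds \emph{with overwhelming probability} (w.o.p.) if for every $A$ it fails with probability $O(n^{-A})$, uniformly in the initial state and in the time $t$. In proving such estimates we may assume that $n$ is large.

\subsection{Standard facts}\label{sec:facts}

Let $D_j$ be the random walk with steps distributed as $\xi-\xi'$. We use the gambler's ruin estimate \cite[section 5.1]{LL} and the concentration function estimate \cite[chapter III]{petrov}:
\begin{align}
\Pr(\max_{i\le j}D_i\le d)&\le C(d+1)j^{-1/2},\quad d\ge0,\label{ruin}\\
\sup_y\Pr(y\le S_j\le y+d)&\le C(d+1)j^{-1/2},\quad d\ge0.\label{conc}
\end{align}

For the rest of this subsection suppose that $\mu$ has a density. Write $\mu$ as a mixture in which one component has a bounded density, and apply the local limit theorem \cite[section XV.5]{feller} to the summands from that component. This gives sets $\mathcal E_j$ such that
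\begin{equation}\label{dens}
\Pr(S_j\in\mathcal E_j)\le Ce^{-cj},\qquad\mbox{the density of $S_j$ is at most $Cj^{-1/2}$ off }\mathcal E_j,
\end{equation}
and it shows that for each fixed $A$
\begin{equation}\label{shift}
\sup_{|a|\le A}\|\LL(S_j+a)-\LL(S_j)\|\to0 .
\end{equation}

Let $H$ be the first strict ascending ladder height of $D$, and let $\nu$ be the law on $[c_-,c^+]$ with density $\Pr(H>c^+-y)/\Ex H$. Start the walk at $d>c^+$ and let $B^{(d)}$ be its position when it first enters $(-\infty,c^+]$. Since $H$ is bounded and has a density, the exponential form of the renewal theorem \cite[section VII.2]{asmussen} gives
\begin{equation}\label{over}
\|\LL(B^{(d)})-\nu\|\le Ce^{-cd}.
\end{equation}

For $z\ge0$ we have $\Pr(\xi-\xi'>z)\le\Pr(H>z)\le C\,\Pr(\xi-\xi'>z)$. Here $C$ is the mean number of visits of $D$ to $[-\Delta,0]$ before it becomes positive, which is finite. So the density of $\nu$ is comparable to $w$, and for every $\alpha>0$
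\begin{equation}\label{crit}
I(\mu)<\infty\iff\sum_{i\ge1}\nu\{f\le2^{-\alpha i}\}<\infty .
\end{equation}
Note also that $w>0$ on $(c_-,c^+]$.

\subsection{Following the customers}

Label customers by their initial rank, so that customer $s$ moves to the origin at time $s$. Let $Z_t(s)=X_{s-t}(t)$ be the position of customer $s$ at time $t\le s$. By (\ref{model}), customer $s>t$ moves at time $t$ if and only if $Z_{t-1}(s)-Z_t(s-1)>c^+$, and then chooses the spacing $\xi(t,s)$. We add spare i.i.d.($\mu$) variables $\xi(0,s)$. We shall mostly treat $s$ as the time parameter, with filtration
\[
\GG_s=\sigma\big(\xi(u,r):0\le u<r\le s\big).
\]
The trajectories of customers $1,\ldots,s$ are $\GG_s$-measurable.

For $u\ge1$, say that \emph{wave $u$ reaches $s$} if customer $s$ moves at time $u$. It then reaches all of $u,\ldots,s$, and $Z_u(s)$ equals
\[
V_u(s):=\sum_{r=u+1}^s\xi(u,r).
\]
The independent random walks $V_u$ are defined for all $s\ge u$, whether or not the wave gets that far. Call wave $v$ \emph{older} than wave $u$ if $v<u$. Customers only move forward, so
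\begin{equation}\label{order}
\mbox{if waves $v<u$ both reach $s$, then $V_v(r)>V_u(r)$ for $u\le r\le s$.}
\end{equation}

Fix $t\ge1$. For $s\ge t$ let $\kappa_t(s)$ be the last time $u\le t$ at which customer $s$ moved, or $0$ if there is none. It is non-increasing in $s$. When $\kappa_t(s)=u\ge1$ we call wave $u$ the \emph{carrier} at $s$, and then $Z_t(s)=V_u(s)$. The first customer who has never moved is
\begin{equation}\label{front}
F_t=\min\{s>t:x_s-Z_t(s-1)\le c^+\}\le\infty .
\end{equation}
Indeed, an unmoved customer satisfies this inequality, while a customer $s$ who first moved at time $u\le t$ has $x_s-Z_t(s-1)\ge x_s-Z_u(s-1)>c^+$.

Call $s$ a \emph{break} if $1\le\kappa_t(s)<\kappa_t(s-1)$, and let $N_t(n)$ be the number of breaks in $(t,t+n]$. If $\kappa_t(s-1)=u\ge1$, then
\begin{equation}\label{break}
s\mbox{ is a break}\iff Z_{u-1}(s)-V_u(s-1)\le c^+\mbox{ and }\kappa_{u-1}(s)\ge1,
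\end{equation}
where $\kappa_0=0$. In that case $\kappa_t(s)=\kappa_{u-1}(s)$. For $s>t$ put
\[
\zeta_t(s)=\xi(\kappa_t(s-1),s),\qquad
\eta_t(s)=\begin{cases}Z_t(s)-Z_t(s-1),&s<F_t\\ \zeta_t(s),&s\ge F_t,\end{cases}
\]
and $Y_t(s)=\sum_{r=t+1}^s\eta_t(r)$. The variable $\zeta_t(s)$ has law $\mu$ and is independent of $\GG_{s-1}$, and $\eta_t(s)=\zeta_t(s)$ unless $s$ is a break. Also $Z_t(s)=Y_t(s)$ for $s<F_t$, and $Z_t(s)=x_s$ for $s\ge F_t$. In words, $Y_t$ is the moved part of the queue, extended by independent spacings.

At time $v$ customer $s$ lies in $[c_-(s-v),c^+(s-v)]$. Hence there are constants $C_0,C_1\ge1$ such that
\begin{equation}\label{nowall}
\begin{array}{l}\mbox{if $t\ge C_1n$, each customer in $[t,t+3n]$ moves during $(t-C_0n,t]$,}\\ \mbox{and also moves before time $t-C_0n$.}\end{array}
\end{equation}

\subsection{Few waves survive}

\begin{Lemma}\label{L:few}
For $t,n,m\ge1$, the probability that more than $m$ of the waves $u\in[t-n^{1/2},t]$ reach $t+n$ is at most $Ce^{-cm}$.
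\end{Lemma}

{\bf Proof.} Call one of these waves alive at $s$ if it reaches $s$. The \emph{spread} at $s$ is the diameter of the set of values $V_u(s)$ over alive waves. At $s=t$ it is at most $c^+n^{1/2}$. By (\ref{order}) the extreme values belong to the oldest and the youngest alive waves. From $s$ to $s+1$ the spread grows by at most the difference between their variables $\xi(\cdot,s+1)$, plus $\Delta$ for each of the two that dies. There are at most $n^{1/2}+1$ deaths. So the spread is at most $Cn^{1/2}$ plus a martingale with bounded increments.

Let $\alpha>0$ be a small constant, chosen below, and put $L=\alpha mn^{1/2}$. We may assume that $m$ is large, depending on $\alpha$. By the maximal form of Azuma's inequality, the spread stays below $L$ on $[t,t+n]$ except with probability $e^{-c\alpha^2m^2}$.

Suppose that at some stopping time $p>m$ waves are alive and the spread is at most $L$. Note that $L/p\ge\alpha m/2\ge1$. Pairing neighbors, we find at least $p/5$ disjoint pairs, each at distance at most $8L/p$. Run a \emph{round} of $\lceil C'L^2/p^2\rceil$ steps, where $C'$ is a large constant. By (\ref{ruin}), the two walks in each pair cross during the round with probability at least $1/2$, independently over pairs. By (\ref{order}), a crossing kills a member of the pair. So except with probability $e^{-cp}$, at most $0.95p$ waves survive the round.

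Repeat until at most $m$ waves remain. If no round fails, the successive values of $p$ decrease geometrically, and the rounds take at most $CL^2/m^2=C\alpha^2n$ steps in all. Choose $\alpha$ so that this is at most $n$. The probability that some round fails is at most $\sum_{p>m}e^{-cp}$. \qed

\subsection{Few breaks occur}

Let $\WW_t(n)$ be the set of waves in $[t-n^{1/2}\log^2n,\,t]$ that reach $t+\lfloor n/2\rfloor$.

\begin{Lemma}\label{L:path}
The following hold w.o.p.
\begin{enumerate}
\item[(a)] $|\WW_t(n)|\le\log^5n$.
\item[(b)] $N_t(n)\le n^{0.4}$.
\item[(c)] For $t\le s\le s'\le t+n$,
\[|Y_t(s')-Y_t(s)-(s'-s)|\le(s'-s)^{1/2}\log n+\Delta n^{0.4},\]
and the same holds with $V_t$ in place of $Y_t$.
\item[(d)] If $1\le v\le t\le s\le t+n$ and $V_v(s)\le Y_t(s)+n^{1/2}$, then $v\ge t-Cn^{1/2}\log n$.
\end{enumerate}
Moreover $\Ex[(N_t(2n)-N_t(n))^2]\le C$.
\end{Lemma}

{\bf Proof.} For (a), apply Lemma \ref{L:few} with $m=\log^2n$ to $O(\log^2n)$ intervals.

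The hypothesis of (d) gives $c_-(s-v)\le(c^++1)n$, so only waves $v\ge t-Cn$ matter. By Hoeffding's inequality, w.o.p.\ the walks of all these waves, and the partial sums of $\zeta_t$, increase by $j\pm j^{1/2}\log n$ over every stretch of $j$ steps ending by $t+n$. The hypothesis of (d) then implies
\begin{equation}\label{age}
t-v\le Cn^{1/2}\log n+\Delta N_t(n).
\end{equation}
In particular (\ref{age}) holds for the oldest carrier $v$ that occurs in $[t,t+n]$.

Let $n_0=\lceil n^{1/3}\rceil$. Each break after $t+n_0$ introduces a new carrier, which lies in $[v,t]$ and reaches $t+n_0$. Apply Lemma \ref{L:few}, with $n_0$ in place of $n$, to intervals covering $[t-Cn,t]$. W.o.p.\ we get
\[
N_t(n)\le n_0+\big(1+(t-v)n_0^{-1/2}\big)\log^2n .
\]
Substituting (\ref{age}) gives $N_t(n)\le Cn^{1/3}\log^3n$. This proves (b), and (c) and (d) follow.

For the last assertion let $K\le\log^2n$ be a positive integer and $t'=t-\lceil Kn^{1/2}\rceil$. If $1\le\kappa_t(s)\le t'$ for some $s\le t+2n$, then $Y_t(s)=Y_{t'}(s)$. By (b), apart from an event of negligible probability, the partial sums of $\zeta_t$ or of $\zeta_{t'}$ must then deviate from their mean by $Kn^{1/2}/3$ within $3n$ steps. This has probability at most $Ce^{-cK^2}$.

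If there is no such $s$, then $N_t(2n)-N_t(n)$ is at most the number of waves in $(t',t]$ that reach $t+n$. By Lemma \ref{L:few} this exceeds $K(K+1)$ with probability at most $CKe^{-cK}$. So for every $A$
\[
\Pr\big(N_t(2n)-N_t(n)>K(K+1)\big)\le Ce^{-cK}+O(n^{-A}),\qquad K\le\log^2n .
\]
Since $N_t(2n)-N_t(n)\le n$, the second moment is bounded. \qed

\medskip
Part (b) shows that, uniformly in $\bx$ and $t$,
\begin{equation}\label{clt}
\frac{Y_t(t+k)-k}{\sigma k^{1/2}}\ \mbox{ converges in distribution to Normal$(0,1)$ as }k\to\infty .
\end{equation}

\section{Coupling two queues}\label{sec:coupling}

Run two queues from $\bx$ and $\bx'$, using the same variables $\xi(t,s)$. Unprimed quantities refer to the first queue. Put $b_s=\min(x_s,x'_s)\ge c_-s$. Say that the queues \emph{agree at $(t,k)$} if their first $k$ positions coincide at time $t$. Customers up to $t+k$ then have the same trajectories in the two queues from time $t$ onwards. If wave $u$ reaches $u+k$ in both queues, they agree at $(u,k)$.

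\subsection{A wide gap extends agreement}

Write $h(k)=\lceil k^{0.6}\rceil$ and $k^-=\lceil k-k^{0.8}\rceil$.

\begin{Lemma}\label{L:heal}
Let $t\ge h(k)$. The following implication holds with overwhelming probability in $k$. If the queues agree at $(t-h(k),k^-)$, and if
\begin{equation}\label{margin}
Y_t(s)+3k^{0.49}\le b_s\quad\mbox{for }t\le s\le t+k,
\end{equation}
then they agree at $(t,k)$.
\end{Lemma}

{\bf Proof.} Write $h=h(k)$. Assume the conclusions of Lemma \ref{L:path} with $n=k$ and $n=2k$, for both queues and for all positive times in $[t-h,t]$. Let $s_0=t-h+k^-$. Then $0\le t+k-s_0\le2k^{0.8}$, so the error in Lemma \ref{L:path}(c) is at most $k^{0.41}$ for stretches inside $[s_0,t+k]$. By (\ref{margin}) and (\ref{front}) we have $F_t>t+k$. Put $z=Z_t(s_0)=Y_t(s_0)$.

The positions $Z_u(s_0)$, $t-h\le u\le t$, are the same in both queues. The first of them is at least $z+k^{0.49}$. Indeed, it equals either $x_{s_0}$, and then (\ref{margin}) applies, or $Y_{t-h}(s_0)\ge z+h-O(k^{0.51})$. By Lemma \ref{L:path}(a,d), customer $s_0$ makes at most $\log^5k$ moves that end in $[z,z+k^{0.49})$. These moves cover a total distance of at least $k^{0.49}$. So there is $u\in(t-h,t]$ with
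\[
Z_u(s_0)<z+k^{0.49},\qquad Z_{u-1}(s_0)-Z_u(s_0)\ge k^{0.48}.
\]
Wave $u$ reaches $s_0$ in both queues.

For $s_0<s\le t+k$ we have $V_u(s)\le Z_u(s_0)+(s-s_0)+k^{0.41}$. In either queue, the position of customer $s$ at time $u-1$ is one of the following.
\begin{itemize}
\item It is the initial position, which is at least $b_s\ge z+(s-s_0)+3k^{0.49}-k^{0.41}$.
\item It is given by that queue's path $Y_{u-1}$, and so is at least $Z_{u-1}(s_0)+(s-s_0)-k^{0.41}$.
\end{itemize}
In both cases it exceeds $V_u(s-1)+c^+$. So wave $u$ reaches $t+k$ in both queues. \qed

\subsection{Getting started}

\begin{Lemma}\label{L:start}
For each $M$ there are a time $n$ and an event of positive probability, determined by the $\xi(u,s)$ with $1\le u\le n$, on which $X_i(n)=V_n(n+i)\ge i$ for all $i\le M$ and every initial state.
\end{Lemma}

{\bf Proof.} Choose $\delta>0$ with $c^+-\delta\ge1$ and $(M+1)\delta<c^+$, and choose $n$ with $c_-n>c^+(M+1)$. Take the event that $\xi(u,s)\ge c^+-\delta$ whenever $1\le u\le n$ and $u<s\le n+M$. Each customer $s\in(n,n+M]$ has moved by time $n-1$, by the choice of $n$. So $Z_{n-1}(s)\ge(c^+-\delta)(s-n+1)$. Since $V_n(s-1)\le c^+(s-n-1)$, we get
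\begin{equation}\label{sure}
Z_{n-1}(s)-V_n(s-1)\ge2c^+-\delta(s-n+1)>c^+ .
\end{equation}
Thus wave $n$ reaches $n+M$. \qed

\begin{Lemma}\label{L:couple}
Uniformly in $\bx,\bx'$, the queues agree at $(t,\lceil t^{1/2}\rceil)$ with probability tending to $1$ as $t\to\infty$.
\end{Lemma}

{\bf Proof.} Fix a large $M$, and first suppose that $x_j=x'_j\ge j$ for $j\le M$. Put $k_i=M+i$ and $t_i=h(k_1)+\cdots+h(k_i)$. For $i\ge1$ and $0\le j\le k_i$,
\[
b_{t_i+j}\ge b_j+c_-t_i\ge j-i+c_-t_i\ge j+\tfrac12c_-k_i^{0.6},
\]
because $t_i\ge iM^{0.6}$. By Lemma \ref{L:path}(c), condition (\ref{margin}) holds at $(t_i,k_i)$ w.o.p. Lemma \ref{L:heal} now shows that the queues agree at every $(t_i,k_i)$, except with probability $C\sum_ik_i^{-2}\le C/M$. For $t_i\le t<t_{i+1}$ they then agree at $(t,\lfloor k_i/2\rfloor)$, and $t\le Ck_i^{1.6}$. So they agree at $(t,\lfloor ct^{0.6}\rfloor)$ for all $t$.

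For general $\bx,\bx'$, make repeated independent trials of the event in Lemma \ref{L:start}. The first success occurs at a finite stopping time whose law does not depend on $\bx,\bx'$. At that time we are in the situation just treated. Apply the Markov property, let $t\to\infty$, and then let $M\to\infty$. \qed

\medskip
{\bf Proof of Proposition \ref{P:exist}.} Fix $k$. By Lemma \ref{L:couple} and the Markov property, the laws of the first $k$ spacings at time $t$ are Cauchy in total variation, uniformly in $\bx$, and the limit $\pi_k$ does not depend on $\bx$. These limits are consistent and define $\pi$. The first $k$ spacings at time $t+1$ are a function of the first $k+1$ spacings at time $t$ and of fresh randomness. So $\pi$ is stationary. Uniqueness follows from the convergence. \qed

\subsection{Proof of Theorem \ref{T:cutoff}}

For the given $t$ we have $c_-(t+k)=k+a\sigma k^{1/2}+O(1)$. By (\ref{nowall}) and Proposition \ref{P:exist}, the central limit theorem (\ref{clt}) also holds for the $k$'th position under $\pi$. So under $\pi$ this position exceeds $c_-(t+k)$ with probability tending to $1-\Phi(a)$. From the start $x_s=c_-s$, however, we always have $X_k(t)\le c_-(t+k)$. This proves the lower bound.

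For the upper bound, define $(t_0,k_0)=(t,k)$ and $(t_{i+1},k_{i+1})=(t_i-h(k_i),k_i^-)$. Stop at the first index $i^*$ with $k_{i^*}\le k^{0.4}$. For $i<i^*$,
\[
t_i-t_{i+1}\le4k_i^{-0.2}(k_i-k_{i+1})\le4k^{-0.08}(k_i-k_{i+1}).
\]
Hence $t_{i^*}\sim t$, and by Lemma \ref{L:couple} the queues agree at $(t_{i^*},k_{i^*})$ with probability $1-o(1)$.

The increments of $Y_{t_i}$ are at least $c_-$, and $b_s\ge c_-s$. So (\ref{margin}) holds at $(t_i,k_i)$ provided that
\begin{equation}\label{endmargin}
Y_{t_i}(t_i+k_i)+3k^{0.49}\le c_-(t_i+k_i).
\end{equation}
For $1\le i<i^*$ we have
\[
c_-(t_i+k_i)-k_i=O(k^{1/2})+(1-c_-)(k-k_i)-c_-(t-t_i)\ge ck^{0.8},
\]
so (\ref{endmargin}) holds w.o.p.\ by Lemma \ref{L:path}(c). For $i=0$ it holds with probability $\Phi(a)+o(1)$, by (\ref{clt}). Apply Lemma \ref{L:heal} at most $k$ times, each time with $k_i>k^{0.4}$. We find that the queues agree at $(t,k)$ with probability at least $\Phi(a)-o(1)$, uniformly in $\bx,\bx'$. Now average $\bx'$ over $\pi$. \qed

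\section{The spacing at a break}\label{sec:size}

From now on $\mu$ has a density $f$. In this section and the next we fix $t$ and a large $n$. Let $\tau_0=t+n$, and let $\tau_1<\tau_2<\cdots$ be the breaks after $\tau_0$, with $\tau_j=\infty$ if there is no $j$'th break. Put
\[
B_j=\eta_t(\tau_j),\qquad J=N_t(2n)-N_t(n),\qquad R=n^{1/8},\qquad\rho=n^{1/32}.
\]

\subsection{Three waves are rarely close}

For $s<F_t$, consider the waves $v$ that are older than the carrier and reach $s$. Let $g_1(s)\le g_2(s)$ be the two smallest values of $V_v(s)-Z_t(s)$ among them. Missing values are $\infty$, and both values are $\infty$ for $s\ge F_t$. Always $g_1(s+1)\ge g_1(s)-\Delta$. If $s+1$ is a break, then $g_1(s)\le\Delta$ and $g_1(s+1)\ge g_2(s)-\Delta$. Define
\[
\Omega=\{g_1(t+n)>R\}\cap\{g_2(s)>R\mbox{ for }t+n\le s\le t+3n\}.
\]
The remarks just made show that on $\Omega$, for each $j\ge0$ with $\tau_j\le t+3n$,
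\begin{equation}\label{apart}
g_1(\tau_j)>R-\Delta,\qquad\tau_{j+1}-\tau_j\ge R/(2\Delta).
\end{equation}

\begin{Lemma}\label{L:three}
$\Pr(\Omega^c)\le Cn^{-1/9}$.
\end{Lemma}

{\bf Proof.} By Lemma \ref{L:path}(a,d), w.o.p.\ all the waves involved in a failure of $\Omega$ belong to $\WW_t(n)$, which has at most $\log^5n$ elements. Condition on $\GG_{t+\lfloor n/2\rfloor}$, which determines this set. By (\ref{conc}), the walks of two given waves in it are within $R$ of each other at $t+n$ with probability at most $CRn^{-1/2}$.

Next fix $s\in[t+n,t+3n]$ and three waves $u_1<u_2<u_3$ in the set. Suppose they all reach $s$ and lie there in an interval of length $R$. By (\ref{order}), the sum of the last $i$ increments of $V_{u_1}-V_{u_2}$ up to $s$ is less than $R$, for every $i\le q:=\lfloor n/4\rfloor$. By (\ref{ruin}) this has probability at most $CRn^{-1/2}$.

Condition further on the last $q$ increments of all three walks, and on the whole of $V_{u_2}$. Then $V_{u_1}(s)$ and $V_{u_3}(s)$ are independent, and each still contains at least $q$ unconditioned steps. By (\ref{conc}), both are within $R$ of $V_{u_2}(s)$ with probability at most $CR^2/n$. Summing over $s$ and over triples gives $Cn\,R^3n^{-3/2}\log^{15}n=O(n^{-1/9})$. \qed

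\subsection{Breaks have the overshoot law}

\begin{Lemma}\label{L:size}
Let $A$ be a Borel set.
\begin{enumerate}
\item[(a)] $\Ex\,\#\{1\le j\le J:B_j\in A\}\le C\nu(A)+Cn^{-1/64}$.
\item[(b)] For each $K\ge1$ there is $c_K>0$ with the following property. If $n\ge n_0(K)$ and $t\ge C_1n$, then
\[
\Pr(\tau_1\le t+3n,\ B_1\in A\mid\GG_{t+n})\ge c_K\,\nu(A)\ind_G-e,
\]
for some event $G$ with $\Pr(G^c)\le C/K^2$ and some random variable $e\ge0$ with $\Ex e\le Cn^{-1/64}$.
\end{enumerate}
\end{Lemma}

{\bf Proof.} For $j\ge1$ define the stopping time $\theta_j=\min\{s\in[\tau_{j-1},\tau_j):g_1(s)\le\rho\}$, and the event
\[
E_j=\{\theta_j\le t+2n,\ g_1(\theta_j)>\rho/2\}\in\GG_{\theta_j}.
\]
By (\ref{apart}), $\Omega\cap\{\tau_j\le t+2n\}\subseteq E_j$. Also $\sum_j\Pr(E_j)\le1+\Ex J\le C$.

On $E_j$, let $u$ be the carrier at $\theta_j$ and let $v$ be the wave attaining $g_1(\theta_j)$, so that $v=\kappa_{u-1}(\theta_j)$. Given $\GG_{\theta_j}$, the sequence $V_v(s)-V_u(s-1)$, $s>\theta_j$, is a random walk with steps distributed as $\xi-\xi'$, started at a height of order $\rho$. Let $T_j$ be its first entry time to $(-\infty,c^+]$, and $B_j^*$ its position then. By (\ref{over}) and (\ref{ruin}), on $E_j$
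\begin{equation}\label{pair}
\|\LL(B_j^*\mid\GG_{\theta_j})-\nu\|\le Ce^{-c\rho},\qquad\Pr(T_j-\theta_j>\rho^3\mid\GG_{\theta_j})\le C\rho^{-1/2}.
\end{equation}

Consider the event $\Omega\cap E_j\cap\{T_j-\theta_j\le\rho^3\}$. Every wave older than $v$ that reaches $\theta_j$ is more than $R-\rho$ above $V_v$ there. Since $\rho^3=o(R)$, its walk is still more than $c^+$ above $V_v$ at every step up to $T_j$. So $\kappa_{u-1}$ takes only the values $v$ and $0$ on $[\theta_j,T_j]$. By (\ref{break}),
\begin{equation}\label{either}
\mbox{either }(\tau_j,B_j)=(T_j,B_j^*),\quad\mbox{or }\kappa_{u-1}(T_j)=0\mbox{ and }\tau_j=\infty .
\end{equation}
The count in (a) is therefore at most
\[
J\ind_{\Omega^c}+\sum_j\ind_{E_j}\big(\ind_{\{B_j^*\in A\}}+\ind_{\{T_j-\theta_j>\rho^3\}}\big).
\]
The first term has mean at most $(\Ex J^2)^{1/2}\Pr(\Omega^c)^{1/2}\le Cn^{-1/18}$. Now (\ref{pair}) gives (a).

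In (b), the second alternative in (\ref{either}) is excluded by (\ref{nowall}). So the probability in (b) is at least
\[
\nu(A)\,\Pr(\tau_1\le t+2n\mid\GG_{t+n})-2\Pr(\Omega^c\mid\GG_{t+n})-C\rho^{-1/2}.
\]
Take $G=\{g_1(t+n)\le Kn^{1/2}\}$ and $u=\kappa_t(t+n)$. Given $\GG_{t+n}$, the differences $\zeta_{u-1}(s)-\xi(u,s)$, $s>t+n$, are i.i.d.\ and distributed as $\xi-\xi'$. With conditional probability at least some $c_K>0$, the first $n$ of them sum to less than $-(K+1)n^{1/2}$. By Lemma \ref{L:path}(b,d) and a union bound over the possible values of $u$, w.o.p.\ the path $Z_{u-1}$ has at most $(3n)^{0.4}$ breaks up to $t+2n$. If both of these events and $G$ occur, then $Z_{u-1}(t+2n)<V_u(t+2n)$. So wave $u$ does not reach $t+2n$, and hence $\tau_1\le t+2n$. This gives the inequality in (b).

Finally put $t'=t-\lceil Kn^{1/2}/2\rceil$. By Lemma \ref{L:path}(b) and Chebyshev's inequality, $Z_{t'}(t+n)-Z_t(t+n)$ lies in $(0,Kn^{1/2}]$ except with probability $C/K^2$. When it does, $G$ occurs. \qed

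\section{Hiding the breaks}\label{sec:hide}

\subsection{Hiding one substitution}

\begin{Lemma}\label{L:hide}
Let $(\HH_i,i\ge0)$ be a filtration. Let $\zeta_i$ be $\HH_i$-measurable and independent of $\HH_{i-1}$, with law $\mu$. Let $\tau\in\{1,2,\ldots,\infty\}$ and $B$ be random variables such that $\{\tau=i\}$ and $B\ind_{\{\tau=i\}}$ are $\HH_{i-1}$-measurable. Suppose that for each $i$
\begin{equation}\label{diffuse}
\Pr\big(\tau=i,\ (\zeta_1,\ldots,\zeta_{i-1},B)\in\cdot\,\big)\le\varepsilon\,\mu^i(\cdot).
\end{equation}
Then the law of the sequence obtained from $(\zeta_i)$ by replacing $\zeta_\tau$ with $B$ is within $\varepsilon^{1/2}$ of $\mu^\infty$.
\end{Lemma}

{\bf Proof.} Let $r_i(z_1,\ldots,z_i)\le\varepsilon$ be the density, with respect to $\mu^i$, of the left side of (\ref{diffuse}). Let $\bar r_i=\int r_i\,\mu(dz_i)$. The variables $\zeta_i,\zeta_{i+1},\ldots$ are i.i.d.\ and independent of $\HH_{i-1}$. So, restricted to $\{\tau=i\}$, the altered sequence has density $r_i$ with respect to $\mu^\infty$, and the unaltered one has density $\bar r_i$. The two sequences coincide on $\{\tau=\infty\}$. Hence the altered sequence has density
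\[
1+\sum_i(r_i-\bar r_i).
\]
Under $\mu^\infty$ the summands are martingale differences. The squared $L^2$ norm of their sum is therefore at most $\sum_i\int r_i^2\,d\mu^i\le\varepsilon\sum_i\Pr(\tau=i)\le\varepsilon$. \qed

\subsection{Hiding all of them}

\begin{Proposition}\label{P:block}
For all $\bx$, $t$ and $n$,
\[
\Ex\,\big\|\LL\big(\eta_t(s),\,t+n<s\le t+2n\mid\GG_{t+n}\big)-\mu^n\big\|\le C\nu\{f\le n^{-1/64}\}+Cn^{-1/64}.
\]
\end{Proposition}

{\bf Proof.} For $j\ge0$, let $\eta^j$ be the sequence indexed by $(t+n,t+2n]$ that equals $\eta_t(s)$ for $s\le\tau_j$ and $\zeta_t(s)$ for $s>\tau_j$. Given $\GG_{t+n}$, the sequence $\eta^0$ has law $\mu^n$, while $\eta^n$ is the sequence in the statement. We pass from $\eta^{j-1}$ to $\eta^j$ by replacing the entry at $\tau_j$ with $B_j$.

Call the $j$'th break \emph{regular} if $\tau_j\le t+2n$ and, with $v=\kappa_t(\tau_j)$,
\begin{enumerate}
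\item[(i)] $\tau_j-\tau_{j-1}\ge R/(2\Delta)$;
\item[(ii)] $v\in\WW_t(n)$ and $|\WW_t(n)|\le\log^5n$;
\item[(iii)] $V_v(\tau_j)-V_v(\tau_{j-1})\notin\mathcal E_{\tau_j-\tau_{j-1}}$;
\item[(iv)] $f(B_j)>n^{-1/64}$.
\end{enumerate}
By (\ref{apart}), Lemmas \ref{L:three} and \ref{L:path}, and a union bound using (\ref{dens}), conditions (i)--(iii) hold for all $j\le J$ except on an event of probability $O(n^{-1/9})$. Using $\Ex J^2\le C$ and Lemma \ref{L:size}(a), we get
\begin{equation}\label{irreg}
\Ex\,\#\{1\le j\le J:\mbox{ break $j$ is not regular}\}\le C\nu\{f\le n^{-1/64}\}+Cn^{-1/64}.
\end{equation}

Now fix $j$ and condition on $\GG_{\tau_{j-1}}$. We may assume that $\tau_{j-1}<t+2n$ and $u:=\kappa_t(\tau_{j-1})\ge1$, since otherwise $\eta^j=\eta^{j-1}$. We apply Lemma \ref{L:hide} to the sequence $(\zeta_t(s),s>\tau_{j-1})$. Take $B=B_j$, and take $\tau=\tau_j$ if the break is regular and $\tau=\infty$ if not. For the filtration take
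\[
\HH_{s-1}=\sigma\big(\GG_{s-1};\ \xi(v,s),\ 1\le v<\kappa_t(s-1)\big).
\]
The variable $\zeta_t(s)$ is independent of $\HH_{s-1}$ and is $\GG_s$-measurable. By (\ref{break}), $\HH_{s-1}$ determines whether $s$ is a break and, if it is, the new carrier, the spacing, and whether the break is regular.

It remains to check (\ref{diffuse}). On $\{\tau=s\}$ we have $\zeta_t(r)=\xi(u,r)$ for $\tau_{j-1}<r<s$. Also $B=V_v(s)-V_u(s-1)$ for one of at most $\log^5n$ waves $v<u$, from a set that is known at $\tau_{j-1}$. For each such $v$, the increment $V_v(s)-V_v(\tau_{j-1})$ is independent of the $\xi(u,r)$. By (i) and (\ref{dens}), its density is at most $CR^{-1/2}$ on the set allowed by (iii). On the set allowed by (iv), Lebesgue measure is at most $n^{1/64}\mu$. So (\ref{diffuse}) holds with
\[
\varepsilon=CR^{-1/2}n^{1/64}\log^5n\le Cn^{-1/32}.
\]

Consequently the conditional laws of $\eta^j$ and $\eta^{j-1}$ differ by at most
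\[
Cn^{-1/64}\ind_{\{\tau_{j-1}<t+2n\}}+\Pr(j\le J\mbox{ and break $j$ is not regular}\mid\GG_{\tau_{j-1}}).
\]
Conditioning down to $\GG_{t+n}$ does not increase the mean total variation distance. Sum over $j$, and use $\Ex J\le C$ and (\ref{irreg}). \qed

\medskip
Write $\Lambda$ for the law of the sequence $(\eta_t(t+i),i\ge1)$, and $\Lambda_m$ for the law of its first $m$ terms. Proposition \ref{P:block} bounds $\|\Lambda_{2n}\otimes\mu^\infty-\Lambda_n\otimes\mu^\infty\|$. Summing over $n=2^im$ gives, for all $\bx$ and $t$,
\begin{equation}\label{tailt}
\|\Lambda-\Lambda_m\otimes\mu^\infty\|\le\beta(m):=C\sum_{i\ge0}\Big(\nu\{f\le(2^im)^{-1/64}\}+(2^im)^{-1/64}\Big).
\end{equation}
By (\ref{nowall}) and Proposition \ref{P:exist}, for each finite $k$ we have $\|\Lambda_k-\pi_k\|\to0$ as $t\to\infty$, uniformly in $\bx$. Hence also
\begin{equation}\label{tail}
\|\pi-\pi_m\otimes\mu^\infty\|\le\beta(m).
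\end{equation}
By (\ref{crit}), $\beta(m)\to0$ when $I(\mu)<\infty$.

\section{Proof of Theorem \ref{T:dich}}\label{sec:dich}

\subsection{Absolute continuity}\label{sec:ac}

Let $t\ge C_1m$. Fix the values $u_1,\ldots,u_m$ of the carriers at $t+1,\ldots,t+m$. On that event, the first $m$ positions are $V_{u_1}(t+1),\ldots,V_{u_m}(t+m)$. This vector has a Lebesgue density, because its $i$'th coordinate has the summand $\xi(u_i,t+i)$, on which the earlier coordinates do not depend. Summing over the finitely many choices and letting $t\to\infty$, we see that $\pi_m$ has a Lebesgue density. This holds whatever the value of $I(\mu)$.

If $I(\mu)<\infty$ then $f>0$ almost everywhere on $[c_-,c^+]$, so $\pi_m\otimes\mu^\infty\ll\mu^\infty$. By (\ref{tail}), $\pi$ is a total variation limit of such measures. So $\pi\ll\mu^\infty$.

\subsection{The reverse direction}

Still assume $I(\mu)<\infty$. The idea is that, with positive probability, the queue becomes so loose that the next wave travels very far. Given $\varepsilon>0$, choose $m$ with $\beta(m)\le\varepsilon$, and start the queue from $\pi_m\otimes\mu^\infty$. We shall find a time $t$ and an event $E$ of positive probability, determined by the variables $\xi(u,s)$, such that
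\begin{equation}\label{goal}
\|\LL(\bX(t)\mid E)-\mu^\infty\|\le3\varepsilon .
\end{equation}
This is enough. Suppose $\pi(A)=0$. From the start $\pi$ we have $\Pr(\bX(t)\in A\mid E)=0$, by stationarity. Changing the start alters this conditional probability by at most $\varepsilon$. So $\mu^\infty(A)\le4\varepsilon$, and $\varepsilon$ is arbitrary.

We choose in turn a small $\delta>0$, a large $t>m$, and a large $s^*$. Put $\gamma=(c^+-1)/4$ and require $c^+-\delta\ge1+2\gamma$. Let $E$ be the event that $\xi(u,s)\ge c^+-\delta$ whenever $1\le u<t$ and $u<s\le s^*$. All probabilities below are conditional on $E$, which does not involve wave $t$.

Let $F=F_{t-1}$. Since $c_-F\le x_F\le c^+(F-t+1)$, we have $F-t\ge ct$. Also
\[
Z_{t-1}(s)\ge(c^+-\delta)(s-t+1)\quad\mbox{for }t\le s\le\min(F-1,s^*).
\]
As $Z_{t-1}(s)\le x_s$ and $x_s/s\to1$ a.s., we can make $\Pr(F>s^*)\le\varepsilon$ by the choice of $s^*$.

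Suppose $F\le s^*$. As in (\ref{sure}), wave $t$ is certain to reach customer $t+j$ if $j+1<c^+/\delta$. If $\delta$ is small then, except with probability $\varepsilon$, we have $V_t(t+j)\le(1+\gamma)j$ for all larger $j$. For those $j$ with $t+j\le F$ this gives $Z_{t-1}(t+j)-V_t(t+j)\ge\gamma j>c^+$. So, except with probability $2\varepsilon$,
\begin{equation}\label{loose}
\mbox{wave $t$ reaches $F$, and }x_F-V_t(F)\ge ct .
\end{equation}

Given the earlier waves, $F$ is a stopping time for the initial spacings, by (\ref{front}). It exceeds $m$, and it is independent of wave $t$. Condition on the earlier waves, and on the initial spacings and the variables $\xi(t,s)$ up to $F$. Beyond $F$, the initial spacings and the $\xi(t,s)$ are then two independent i.i.d.($\mu$) sequences. Let $\tau$ be the first $s>F$ with $x_s-V_t(s-1)\le c^+$, and let $B$ be this difference. Define
\[
\zeta(s)=\xi(t,s)\ \mbox{ for }t<s\le\tau,\qquad\zeta(s)=x_s-x_{s-1}\ \mbox{ for }s>\tau .
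\]
The sequence $\zeta$ is i.i.d.($\mu$). On (\ref{loose}), the spacings of $\bX(t)$ are obtained from it by replacing $\zeta(\tau)$ with $B$, and $\tau-F\ge ct$.

Apply Lemma \ref{L:hide} beyond $F$, with the filtration that reveals $x_s$ just before $\xi(t,s)$ as long as $s\le\tau$. Suppress the substitution if $x_\tau-x_F\in\mathcal E_{\tau-F}$ or if $f(B)\le t^{-1/4}$. By (\ref{dens}) and (\ref{over}), this happens with probability at most $\nu\{f\le t^{-1/4}\}+Ce^{-ct}$. As in the proof of Proposition \ref{P:block}, condition (\ref{diffuse}) then holds with constant $Ct^{-1/2}t^{1/4}$. So the left side of (\ref{goal}) is at most
\[
2\varepsilon+\nu\{f\le t^{-1/4}\}+Ce^{-ct}+Ct^{-1/8},
\]
which is at most $3\varepsilon$ for large $t$. Thus $\mu^\infty\ll\pi$.

\subsection{Singularity}\label{sec:sing}

Suppose $I(\mu)=\infty$. Put $n_j=4^j$ and $A_j=\{y\in[c_-,c^+]:f(y)\le n_j^{-2}\}$. Let $Q_j$ be the event that some spacing with rank in $(n_j,3n_j]$ lies in $A_j$. Then $\mu^\infty(Q_j)\le2\Delta/n_j$, so $\mu^\infty$-almost surely only finitely many $Q_j$ occur. We show that $\pi$-almost surely infinitely many occur.

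Fix $K$, a large $j_0$, and $j_1>j_0$. All sums below are over $j_0\le j\le j_1$. Put $\Sigma=\sum\nu(A_j)$. Consider $\bX(t)$ for $t\ge C_1n_{j_1}$. For this configuration $Q_j\in\GG_{t+n_{j+1}}$, and Lemma \ref{L:size}(b) gives
\[
p_j:=\Pr(Q_j\mid\GG_{t+n_j})\ge c_K\nu(A_j)\ind_{G_j}-e_j .
\]
By Markov's inequality, $\sum\nu(A_j)\ind_{G_j}\ge\Sigma/2$ except with probability $C/K^2$, and $\sum e_j\le1$ except with probability $Cn_{j_0}^{-1/64}$. Since $(1-p)\exp(p)\le1$, the product of the variables $\ind_{Q_j^c}\exp(p_j)$ has mean at most $1$. Therefore
\[
\Pr(\mbox{no $Q_j$ with $j_0\le j\le j_1$ occurs})\le\exp(1-c_K\Sigma/2)+C/K^2+Cn_{j_0}^{-1/64}.
\]
Let $t\to\infty$, and then $j_1\to\infty$, so that $\Sigma\to\infty$ by (\ref{crit}). We obtain
\[
\pi(\mbox{no $Q_j$ with $j\ge j_0$ occurs})\le C/K^2+Cn_{j_0}^{-1/64}.
\]
Finally let $j_0\to\infty$ and then $K\to\infty$. This completes the proof of Theorem \ref{T:dich}. \qed

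\section{The distance from equilibrium}\label{sec:relax}

{\bf Proof of Theorem \ref{T:relax}.} Terms $o(1)$ refer to $t\to\infty$ and are uniform in $\bx$ and $k$. By (\ref{tailt}) and (\ref{tail}),
\[
\|\Lambda-\pi\|\le2\beta(m)+\|\Lambda_m-\pi_m\|
\]
for every $m$. Hence $\|\Lambda-\pi\|=o(1)$.

For a configuration $\by$, define $T(\by)=\min\{j\ge1:x_{t+j}-y_{j-1}\le c^+\}$. Let $\Psi(\by)$ be the configuration with positions $y_j$ for $j<T$ and $x_{t+j}$ for $j\ge T$. By (\ref{front}), $\bX(t)$ is the image under $\Psi$ of $(Y_t(t+j),j\ge0)$. So
\begin{equation}\label{onewave}
\|\LL(\bX(t))-\pi\circ\Psi^{-1}\|=o(1).
\end{equation}
On $\{T>k\}$ the map $\Psi$ leaves the first $k$ positions unchanged. On $\{T\le k\}$ its value lies in the set of configurations $\by'$ with $y'_j=x_{t+j}$ for some $1\le j\le k$. That set is $\pi$-null, by section \ref{sec:ac}. (For $k=\infty$, read $T\le k$ as $T<\infty$.) Therefore
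\[
d_k(\bx,t)=\pi(T\le k)+o(1).
\]

Put $p(a)=\Pr(S_j+a\ge x_{t+j}\mbox{ for some }1\le j\le k)$. The event $\{T\le k\}$ contains the event that $y_j\ge x_{t+j}$ for some $j\le k$. It is contained in the event that $y_j+\Delta\ge x_{t+j}$ for some $j\le k$. A sample $\by$ from $\pi_m\otimes\mu^\infty$ can be coupled with $(S_j)$ so that $|y_j-S_j|\le m\Delta$ for all $j$. Hence
\[
p(-m\Delta)-\beta(m)\le\pi(T\le k)\le p((m+1)\Delta)+\beta(m).
\]
For fixed $a$ and large $t$, the crossing that defines $p(a)$ cannot occur before step $ct$, because $x_{t+j}\ge c_-t$. Applying (\ref{shift}) at that step gives $p(a)=p(0)+o(1)$. Let $t\to\infty$ and then $m\to\infty$. \qed

\medskip
{\bf Proof of Corollary \ref{C:whole}.} Suppose $I(\mu)<\infty$. Since $c_-t\le x_{t+j}-x_j\le c^+t$, Theorem \ref{T:relax} gives
\[
d_\infty(\bx,t)\to\Pr\big(\sup_j(S_j-x_j)=\infty\big).
\]
The limit is $0$ or $1$, by Kolmogorov's zero--one law. As $d_\infty(\bx,t)$ is non-increasing in $t$, in the second case it is identically $1$.

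Suppose $I(\mu)=\infty$. There are at most $t$ breaks at time $t$. So either $X_j(t)=x_{t+j}$ for some $j\ge1$, or the spacings of $\bX(t)$ eventually coincide with the i.i.d.\ sequence $\zeta_t$. In the latter case, almost surely only finitely many of the events $Q_j$ occur. By sections \ref{sec:ac} and \ref{sec:sing}, both outcomes are $\pi$-null. \qed

\section{Final remarks}

\subsection{Many waves act as one}
Statement (\ref{onewave}) contains more than Theorem \ref{T:relax}. Up to a vanishing error in total variation, the whole infinite queue at time $t$ can be produced in a single step. Remove $t$ customers, and send back one wave whose spacings are drawn from $\pi$, stopping it by the usual rule.

\subsection{Rates}
If $f$ is bounded below, (\ref{tail}) says that the equilibrium spacings beyond rank $m$ are within $O(m^{-1/64})$ of an i.i.d.\ sequence independent of the first $m$. We have not tried to optimize the exponent, and we do not know its true value. Nor do we know which moments of $d\pi/d\mu^\infty$ are finite.

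\subsection{Laws without a density}
Proposition \ref{P:exist} and Theorem \ref{T:cutoff} hold for every $\mu$ whose support contains $c_-$ and $c^+$, including lattice laws. The other results use a density through (\ref{dens})--(\ref{over}). For singular $\mu$, the possible spacings at a break depend on the arithmetic structure of the support, and we leave the analog of Theorem \ref{T:dich} open.

\end{document}
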